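# A short proof of the Hodge type theorem for arithmetic manifolds associated to orthogonal groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergeron, Millson and Moeglin proved that, in small degree, special cycles span the cuspidal cohomology of refined Hodge type $n\times q$ of the arithmetic manifolds associated to $\mathrm{SO}(p,q)$. We give a short proof, in the same range and with the same coefficients. From Arthur's theory it takes only the existence of a weak transfer to $\mathrm{GL}(N)$. Local Arthur packets and character identities are replaced by the pole of an intertwining operator. The theory of Kudla–Millson and Funke–Millson is replaced by a Casimir identity and the limit of a Gaussian integral.

## 1. Introduction

**1.1.** Let $Y$ be a compact congruence hyperbolic $p$-manifold defined by a quadratic form. Millson [Mi] showed that totally geodesic hypersurfaces give nonzero cohomology classes on suitable congruence covers of $Y$. Bergeron, Millson and Moeglin [BMM] proved a converse: totally geodesic submanifolds span $H^n(Y,\mathbb Q)$ when $n<p/3$. They also proved the Hodge conjecture in codimension $n<(p+1)/3$ for the compact Shimura varieties associated to $\mathrm O(p,2)$. Both results follow from one theorem, which we now recall.

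**1.2. The manifolds.** Let $F$ be a totally real field with adele ring $\mathbb A$. Let $V$ be a quadratic space over $F$ of dimension $m=p+q$. We assume that $V$ has signature $(p,q)$, with $q\ge1$, at one real place $v_0$, and is positive definite at the others.

Put $G_0=\mathrm{SO}_0(p,q)$, and let $D$ be the space of negative $q$-planes in $V_{v_0}$. For a compact open subgroup $K\subset \mathrm{SO}(V)(\mathbb A_f)$ put
$$\Gamma=\mathrm{SO}(V)(F)\cap G_0\cap K,\qquad Y=\Gamma\backslash D .$$
Fix $n\ge1$ and a partition $\lambda$ of $\ell$ with at most $n$ parts. Let $E\subset V_{\mathbb C}^{\otimes \ell}$ be the irreducible representation of highest weight $\lambda$.

**1.3. Special cycles with coefficients.** A *frame* is an $n$-tuple $x\in V(F)^n$ with totally positive definite Gram matrix. The $q$-planes orthogonal to $x$ form a subspace $D_x$ of $D$. It gives a cycle $c(x)=\Gamma_x\backslash D_x$ of codimension $nq$ in $Y$.

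For $I=(i_1,\dots,i_\ell)$, let $x_I$ be the projection of $x_{i_1}\otimes\dots\otimes x_{i_\ell}$ to $E$. It is fixed by $\Gamma_x$, so $c(x)\otimes x_I$ is a cycle with coefficients in $E$. These are the *special cycles*.

Let $A=A_{\mathfrak q}(\lambda)$ be the Vogan–Zuckerman module with Levi subgroup $\mathrm U(1)^n\times \mathrm{SO}_0(p-2n,q)$. Let $H^{n\times q}_{\rm cusp}(Y,E)$ be its contribution to the cuspidal harmonic $nq$-forms. The *projection* of a special cycle to this space is the element whose Petersson product with each form $\omega$ is the period of $*\omega$ over the cycle. The main theorem of [BMM] is the following.

**1.4. Theorem.** *If $p>2n$ and $m-1>3n$, the projections of the special cycles span $H^{n\times q}_{\rm cusp}(Y,E)$.*

**1.5. Earlier proofs.** The main difficulty is to pass from the component at $v_0$ of a cuspidal representation to a pole of its partial $L$-function.

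The appendix of [BMM] does this by expanding ordinary and twisted characters in standard modules and comparing them by endoscopic transfer. In [BLMM], Arthur's bound for the exponents in a local packet is used. A third route, described in [BMM, §6], identifies Arthur's real packets with those of Adams and Johnson; see [AMR]. All three need the endoscopic character identities at $v_0$.

The passage from the pole to the cycles then uses the involutivity of the global theta correspondence, Howe duality, Li's computation of the archimedean correspondence, and the theory of [KM] and [FM].

**1.6. Organisation of the paper.** None of the tools listed in 1.5 is needed below.

In Part 1 we observe that the leading exponent of $A$ gives a pole of a local intertwining operator. After a ramified twist the global operator has no pole, so the twisted $L$-functions must vanish. We show that only a character in the weak transfer can account for these zeros.

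Parts 2 and 3 are independent of Part 1 until the last step. We lift a form orthogonal to all special cycles to the metaplectic group. A Casimir identity shows that the lift is holomorphic. A Gaussian limit then shows that its Fourier coefficients vanish, which contradicts Part 1. Part 4 recovers the statements of 1.1.

**1.7. More comments.** The results we quote are stated in Section 2 and in 4.2. Two deep ones are shared with all the earlier proofs: the weak transfer, and the criterion of Moeglin and Ginzburg–Jiang–Soudry. We add Langlands' constant term formula and the converse theorem for $\mathrm{GL}_4$. As in the earlier proofs, the weak transfer rests on the stabilised twisted trace formula, hence on the weighted fundamental lemma. For the remaining cases of that lemma see the preprint [HD].

Several ideas are borrowed.

- A non-tempered local component forces zeros of all twists: this is the observation of Luo, Rudnick and Sarnak [LRS] for $\mathrm{GL}_n$.
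- Removing the poles of Eisenstein series by a ramified twist is due to Kim, and was combined with the converse theorem in [CKPS].
- For split groups, Cai, Friedberg and Kaplan [CFK] control the archimedean component of a transfer by the converse theorem and poles of doubling integrals. This is the closest precedent for 3.7.
- The treatment of case (I) in Section 3 follows [BMM, §§3–4].
- Reducing to one type of Schwartz function by the symplectic Lie algebra comes from [HH] and [BMM]. The functions $P\varphi_0$ of Section 4 are components of the forms of [KM] and [FM].
- Formula (4.1) is a case of Parthasarathy's Dirac identity.

# Part 1. Automorphic forms

## 2. Some background

**2.1. Notations.** Put $G=\mathrm O(V)$ and $N=2[m/2]$, and write $[H]=H(F)\backslash H(\mathbb A)$. Cuspidal representations are irreducible and unitary. For $\tau$ on $\mathrm{GL}_d$ put
$$\tau[b]=\tau|\cdot|^{(b-1)/2}\boxplus\tau|\cdot|^{(b-3)/2}\boxplus\dots\boxplus\tau|\cdot|^{(1-b)/2}.$$
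Infinitesimal characters of $\mathrm{SO}(V_v)$ and of $\mathrm{GL}_N(\mathbb R)$ are viewed as multisets of $N$ numbers. For $j\ge1$, let $\delta_j$ be the discrete series of $\mathrm{GL}_2(\mathbb R)$ with infinitesimal character $\{\pm j/2\}$. Thus $L(s,\delta_j)=\Gamma_{\mathbb C}(s+j/2)$.

**2.2. Weak transfer** ([Shi, §2.5], following [Ar, §3.4]). Let $\pi$ be a cuspidal representation of $\mathrm{SO}(V)(\mathbb A)$. There is a self-dual sum
$$\Psi=\boxplus_{i\ge1}\,\tau_i[b_i],\qquad \tau_i\text{ cuspidal on }\mathrm{GL}_{d_i},\qquad \textstyle\sum d_ib_i=N,$$
which has the Satake parameters of $\pi$ at almost all places and the infinitesimal character of $\pi$ at every real place. We call the $\tau_i[b_i]$ the *blocks* of $\pi$.

**2.3. Intertwining operators.** Let $\sigma$ be cuspidal on $\mathrm{GL}_k$. View $\mathrm{GL}_k\times\mathrm{SO}(V)$ as a Levi subgroup of $\mathrm{SO}(V\oplus\mathbb H^k)$, where $\mathbb H$ is a hyperbolic plane. Let $M(s)$ be the standard intertwining operator on the representation induced from $\sigma|\cdot|^s\otimes\pi$.

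(a) If $\sigma^\vee\not\cong\sigma|\cdot|^{it}$ for all real $t$, then $M(s)$ is holomorphic for $\operatorname{Re}s\ge0$ ([MW, IV.3.12], [Ki, §2]).

(b) On vectors unramified outside $S$, we have $M(s)=C^S(s)\bigotimes_{v\in S}M_v(s)$, where
$$C^S(s)=\frac{L^S(s,\pi\times\sigma)\,L^S(2s,\sigma,\rho)}{L^S(s+1,\pi\times\sigma)\,L^S(2s+1,\sigma,\rho)} .$$
Here $\rho=\mathrm{Sym}^2$ if $m$ is odd and $\rho=\wedge^2$ if $m$ is even [La].

(c) A local standard intertwining operator may have a pole at a given point, but it never vanishes there. This is seen on sections supported in the open Bruhat cell.

**2.4. General linear groups** (see [Co], [JS], [Sha]). Let $\tau$ and $\sigma$ be cuspidal.

(a) Each $\tau_v$ is irreducibly induced from unitary discrete series twisted by characters $|\cdot|^x$ with $-\frac12<x<\frac12$.

(b) $L^S(s,\tau\times\sigma)$ converges absolutely for $\operatorname{Re}s>1$ and has no zero for $\operatorname{Re}s\ge1$. By [GJ], the same holds for $L^S(s,\sigma,\rho)$ when $k\le2$.

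(c) Unless $\sigma\cong\tau^\vee|\cdot|^{it}$ for some $t$, the complete function $L(s,\tau\times\sigma)$ is *nice*. This means that it and its dual are entire, are bounded in vertical strips, and satisfy the standard functional equation.

(d) The cuspidal support of an automorphic representation is determined by almost all of its local components.

(e) *Converse theorem* [CPS]. Let $\Pi$ be an irreducible admissible representation of $\mathrm{GL}_4(\mathbb A)$ with automorphic central character, whose $L$-function converges in a half-plane. Let $T$ be a finite set of finite places. Suppose $L(s,\Pi\times\sigma)$ is nice for all cuspidal $\sigma$ on $\mathrm{GL}_1$ and $\mathrm{GL}_2$ that are unramified at $T$. Then some automorphic representation agrees with $\Pi$ at every place outside $T$.

**2.5. Theta liftings.** We use an additive character equal to $e^{2\pi it}$ at the real places. Let $\pi$ be cuspidal on $G(\mathbb A)$. Its lift $\theta_r(\pi)$ to $\mathrm{Mp}_{2r}(\mathbb A)$ is spanned by the functions
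$$g'\mapsto\int_{[G]}\sum_{x\in V(F)^r}(g'\phi)(g^{-1}x)\,\overline{f(g)}\,dg,\qquad \phi\in\mathcal S(V(\mathbb A)^r),\ f\in\pi .$$

(a) Let $\chi$ be a quadratic Hecke character and $r\ge0$ an integer. Suppose $L^S(s,\pi\times\chi)$ has a pole at $m/2-r>0$ and none further to the right. Then $\theta_r(\pi\otimes\xi)\ne0$ for some automorphic character $\xi$ of $G(\mathbb A)$ with $\xi^2=1$ ([Mo], [GJS, Theorem 1.1]).

(b) The first nonzero $\theta_r(\pi)$ consists of cusp forms [Ra].

(c) Normalise Casimir operators to act by $\sum\Lambda_i^2$ on the infinitesimal character with coordinates $\Lambda_i$. Then, on the Weil representation of $\mathrm O(p,q)\times\mathrm{Mp}_{2n}(\mathbb R)$ with $2n\le m$, we have $C_{\mathrm O}=C_{\mathrm{Sp}}+\sum_{n<i\le m/2}(m/2-i)^2$ [Pr].

## 3. A pole of the standard $L$-function

**3.1. Notations.** Assume $m-1>3n$, and put
$$a=m-2n-1,\qquad \alpha=(a-1)/2 .$$
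Then $a\ge2$ and $3a>m\ge N$. Throughout this section, $\pi$ is a cuspidal representation of $\mathrm{SO}(V)(\mathbb A)$ with the following two properties.

(i) At each real place, $\pi_v$ has the infinitesimal character of a finite-dimensional representation whose highest weight has at most $n$ nonzero entries.

(ii) $\pi_{v_0}$ is the Langlands quotient of a standard module whose first inducing factor is a character $\nu=\epsilon|\cdot|^\alpha$ of $\mathrm{GL}_1(\mathbb R)$, with $\epsilon^2=1$.

**3.2. Theorem.** *There are a quadratic Hecke character $\chi$ and an integer $r$ with $0\le r\le n$ such that $L^S(s,\pi\times\chi)$ has a pole at $m/2-r$ and none further to the right.*

Call a block $\tau_i[b_i]$ *long* if $b_i\ge a-1$.

**3.3. Lemma.** *One of the following holds.*

(I) *Exactly one block has $b_i\ge a$. It is $\chi[b]$, with $\chi$ a quadratic character and $b\equiv a \pmod 2$.*

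(II) *There is at most one long block. If it exists, it is $\tau[b]$ with $b\ge a$ and $\tau$ on $\mathrm{GL}_2$, and at each real place $\tau_v=\delta_j$ with $j\ge b-1$.*

(III) *The long blocks add up to $\tau[a-1]$, where $\tau$ is self-dual of degree $2$ or $4$. At each real place, $\tau_v$ is induced from representations $\delta_j$. In degree $4$, $\delta_1$ occurs at $v_0$.*

*Proof.* By (i), the infinitesimal character of $\Psi$ at a real place lies in $\alpha+\mathbb Z$ and contains $0$ or $\frac12$. Its nonzero entries are distinct. The infinitesimal character of $\tau_{i,v}$ is therefore real, and it is symmetric about $0$ because $\tau_{i,v}$ is unitary.

Suppose some long block has odd $d_i$. Then $0$ is an entry for $\tau_{i,v}$, so $b_i\equiv a \pmod 2$ and $b_i\ge a$. As $3a>N$, we get $d_i=1$. A second block of length at least $a$ would also have degree one, and the entry $\alpha$ would be repeated. So this block is unique, hence self-dual, and (I) holds.

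Now suppose all long blocks have even degree, and let $d$ be the sum of these degrees. If $d=0$, then (II) holds.

If $d=2$ and $b\ge a$, let $\pm c$, with $c\geq0$, be the entries for $\tau_v$. If $c<(b-1)/2$, the nonzero entry $(b-1)/2-c$ would occur twice in $\tau[b]$. So $c\ge(b-1)/2\ge\frac12$, and 2.4(a) gives (II).

If $d\ge4$, then $4(a-1)\le N<3a$. This forces $a\le3$ and $N=4(a-1)$, so $\Psi=\tau[a-1]$ with $\tau$ of degree $4$.

In this last case, and also when $d=2$ and $b=a-1$, the entries for $\tau_v$ lie in $\frac12+\mathbb Z$. By 2.4(a), $\tau_v$ is then induced from representations $\delta_j$. When $d=4$, the entry $\frac12$ of $\Psi$ (for $a=2$) or the entry $0$ (for $a=3$) can only come from $\delta_1$. So (III) holds. ∎

We shall exclude (II) and (III) by twisting.

**3.4. Twists.** Let $\tau_0$ be the representation of some Hilbert cusp form of parallel weight two with trivial central character. It is self-dual, and equal to $\delta_1$ at every real place. Let $T$ be a nonempty finite set of finite places outside which $V$, $\pi$ and all the $\tau_i$ ($i\ge0$) are unramified and the Satake parameters in 2.2 agree.

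Choose a Hecke character $\eta$ of finite order with $\eta_{v_0}=\epsilon$. We take it so ramified at each $v\in T$ that $\eta_v^2$ is ramified and $L(s,\tau_{i,v}\otimes\eta_v^{\pm1})=1$ for all $i\ge 0$.

A *twist* is a cuspidal representation $\sigma$ of $\mathrm{GL}_k$, with $k\le2$, such that $\sigma\otimes\eta$ or $\sigma\otimes\eta^{-1}$ is unramified at $T$. If $\sigma$ is a twist, then so is $\sigma^\vee$, and 2.3(a) applies to $\sigma$. The factors of $L(s,\tau_i\times\sigma)$ at $T$ are $1$, so the exception in 2.4(c) cannot occur and this function is nice.

Given $\sigma$, let $S$ consist of $T$, the real places, and the places where $\sigma$ ramifies.

**3.5. Proposition.** *For every twist $\sigma$, the function*
$$L(s-\alpha,\sigma_{v_0}\otimes\epsilon)\prod_{i\ \mathrm{long}}L^S\Big(s-\frac{b_i-1}2,\tau_i\times\sigma\Big)$$
*is holomorphic for $\operatorname{Re}s\ge\alpha$.*

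*Proof.* The product over $i$ is entire. Let $s_0$, with $\operatorname{Re}s_0\ge\alpha$, be a pole of order $e$ of the first factor. By 2.4(a), $\sigma_{v_0}|\cdot|^{s_0}$ is irreducibly induced from $k$ characters, of which $e$ are equal to $\nu$. We place these $e$ characters last.

We claim that $M_{v_0}(s)$ has a pole of order at least $e$ at $s_0$. By (ii), $\pi_{v_0}$ is the image of the long intertwining operator on a standard module $\nu\times\cdots$. Compose $M_{v_0}(s)$ with the map induced by that operator, which does not depend on $s$. The result is a standard intertwining operator $J(s)$ on the representation induced from $\sigma_{v_0}|\cdot|^s\times\nu\times\cdots$. It factors as
$$J(s)=J'(s)\,J_e(s)\cdots J_1(s).$$
Here $J_1,\dots,J_e$ move $\nu$ past the $e$ characters $\nu|\cdot|^{s-s_0}$, and $J'$ is again a standard intertwining operator.

Each $J_i$ is induced from the $\mathrm{GL}_2(\mathbb R)$ operator on $\nu|\cdot|^{s-s_0}\times\nu$. That operator has a simple pole at $s_0$, with a nonzero scalar as residue. By 2.3(c), $J'$ does not vanish at $s_0$. This proves the claim.

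The global operator is holomorphic at $s_0$, and the other $M_v$ do not vanish there. So $C^S$ has a zero of order at least $e$ at $s_0$. By 2.2, the quotient defining $C^S$ telescopes:
$$C^S(s)=\frac{L^S(2s,\sigma,\rho)}{L^S(2s+1,\sigma,\rho)}\ \prod_{i\ge1}\frac{L^S(s-\frac{b_i-1}2,\tau_i\times\sigma)}{L^S(s+\frac{b_i+1}2,\tau_i\times\sigma)} .$$
At $s_0$ the denominators are finite and nonzero. We have $\operatorname{Re}2s_0\ge1$, and $\operatorname{Re}s_0-\frac{b_i-1}2\ge1$ when $b_i\le a-2$. By 2.4(b), only the numerators of the long blocks can vanish. ∎

**3.6. Case (II) does not occur.** Take $\sigma=\eta$. The first factor in Proposition 3.5 is $\Gamma_{\mathbb R}(s-\alpha)$, which has a pole at $\alpha$. So a long block $\tau[b]$ exists, and $L^S(s,\tau\times\eta)$ vanishes at $s_1=(a-b)/2\le0$.

By 2.4(b) and the functional equation, the complete $L$-function does not vanish at $s_1$. Its factors at the finite places of $S$ are $1$. Its real factors $\Gamma_{\mathbb C}(s+j/2)$ are finite at $s_1$, because $s_1+j/2\ge\alpha>0$. This is a contradiction.

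**3.7. Case (III) does not occur.** If $\tau$ has degree $2$, replace it by $\tau\boxplus\tau_0$. Now $\tau$ is self-dual of degree $4$, and is irreducibly induced from cuspidal representations. It is tempered at the real places, and $\tau_{v_0}=\delta_j\times\delta_1$ for some $j$.

We claim that, for every twist $\sigma$,
$$L(s-\tfrac12,\sigma_{v_0}\otimes\epsilon)\,L(s,\tau\times\sigma)\ \text{ is holomorphic for }\operatorname{Re}s\ge\tfrac12 .\tag{3.1}$$
With $L^S$ in place of $L$, this is Proposition 3.5 after a shift of $s$. It remains to see that the factors at $S$ have no pole in this half-plane.

- At $T$ they are $1$.
- At a real place $\tau_v$ is tempered, and 2.4(a) applies to $\sigma_v$.
- At any other place of $S$, $\tau_v$ is unramified and $\sigma_v$ is ramified. If $\sigma_v$ is tempered, apply 2.4(a) to $\tau_v$. If not, $\sigma_v$ is induced from two ramified characters and the factor is $1$.

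This proves (3.1).

Let $\Pi$ agree with $\tau$ away from $v_0$. At $v_0$, replace $\delta_1$ in the Langlands parameter by $\epsilon|\cdot|^{1/2}\oplus\epsilon|\cdot|^{-1/2}$. Then $\Pi$ is self-dual. Since $\delta_1$ is a constituent of $\epsilon|\cdot|^{1/2}\times\epsilon|\cdot|^{-1/2}$, the representations $\Pi$ and $\tau$ have the same central character and the same twisted $\gamma$-factors. So $L(s,\Pi\times\sigma)$ satisfies the standard functional equation.

The identities $\Gamma_{\mathbb R}(s)\Gamma_{\mathbb R}(s+1)=\Gamma_{\mathbb C}(s)=\frac{2\pi}s\Gamma_{\mathbb C}(s+1)$ give
$$L(s,\Pi\times\sigma)=L(s,\tau\times\sigma)\prod_t\frac{2\pi}{s+t-\frac12}.$$
The product runs over the inducing characters of $\sigma_{v_0}$ of the form $\epsilon|\cdot|^t$. Its poles, with multiplicity, are among those of $L(s-\frac12,\sigma_{v_0}\otimes\epsilon)$.

Apply (3.1) to $\sigma$ and to $\sigma^\vee$. With the functional equation, this shows that $L(s,\Pi\times\sigma)$ is entire. The last display shows that it is bounded in vertical strips. So it is nice.

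By 2.4(e) applied to $\Pi\otimes\eta$, some automorphic representation $\Pi'$ agrees with $\Pi$ outside $T$. By 2.4(d), $\Pi'$ is a constituent of the irreducible induced representation $\tau$. But $\Pi'_{v_0}=\Pi_{v_0}\not\cong\tau_{v_0}$. This is a contradiction.

**3.8. Proof of Theorem 3.2.** We are in case (I). Put $r=(m-1-b)/2$, which is an integer between $0$ and $n$. The function $L^S(s,\pi\times\chi)$ contains the factor $\zeta_F^S(s-\frac{b-1}2)$, which has a pole at $\frac{b+1}2=\frac m2-r$. All the other factors converge absolutely for $\operatorname{Re}s\ge\frac{b+1}2$. ∎

# Part 2. Local computations

## 4. The Vogan–Zuckerman $K$-type in the Weil representation

**4.1. Notations.** Assume $p>2n$. Write $V_{v_0}=V_+\oplus V_-$, and let $|x|^2=(x_+,x_+)-(x_-,x_-)$. Put $K_\infty=\mathrm{SO}(p)\times\mathrm{SO}(q)$ and $\mathfrak p=(V_+\otimes V_-)_{\mathbb C}$. The norm $|\cdot|$ induces a Hermitian product $\langle\,,\rangle$ on $\wedge^{nq}\mathfrak p\otimes E$. Fix an orthonormal basis $(e_j)$ of $V_-$, and for $x\in V_+^n$ put
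$$\Omega(x)=\bigwedge_{i,j}x_i\otimes e_j\in\wedge^{nq}\mathfrak p .$$

Let $u=(u_1,\dots,u_n)$ be a basis of an isotropic subspace of $V_{+,\mathbb C}$. Some linear combination $e_\lambda$ of the $u_I$ is a highest weight vector of $E$. The vector $\Omega(u)\otimes e_\lambda$ generates an irreducible $K_\infty$-module $W$.

The group $\mathrm{SO}(q)$ acts trivially on $W$, and $\mathrm{SO}(p)$ acts with highest weight $\mu=(\lambda_1+q,\dots,\lambda_n+q)$. Since $p>2n$, the module $W$ is self-dual and stable under $\mathrm O(p)\times\mathrm O(q)$.

Let $P_I(x)$ be the orthogonal projection of $\Omega(x)\otimes x_I$ to $W$. Let $\mathcal P$ be the span of the polynomial maps $P_I:V_+^n\to W$. They are equivariant under $K_\infty$, and equivariant up to sign under $\mathrm O(p)\times\mathrm O(q)$.

**4.2. Two classical results.**

(a) [VZ, §§5–6]. The module $A$ is the only irreducible unitary $(\mathfrak g,K_\infty)$-module which contains $W$ and has the Casimir eigenvalue of $E$. It has the infinitesimal character of $E$. The type $W$ occurs once in $A$ and once in $\wedge^{nq}\mathfrak p\otimes E$, and it is their only common type.

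By [VZ, Theorem 6.16], the Langlands exponent of $A$ is the half-sum of the positive restricted roots of $\mathrm{SO}(p-2n,q)$. This is $(\alpha,\alpha-1,\dots)$, with $\min(p-2n,q)\ge1$ entries, on a product of copies of $\mathrm{GL}_1$. So every irreducible representation of $\mathrm{SO}(p,q)$ containing $A$ satisfies 3.1(ii).

(b) [KV]. Let $2r<p$. The polynomials on $V_+^r$ are generated, over the polynomials in the entries of the Gram matrix, by the pluriharmonic ones. The latter decompose under $\mathrm{SO}(p)\times\mathrm{GL}_r$ as $\bigoplus_\kappa S_{[\kappa]}\otimes S_\kappa$. Here $\kappa$ runs over the partitions with at most $r$ parts, both factors are irreducible of highest weight $\kappa$, and the summand has degree $|\kappa|$.

**4.3. Lemma.** *For $r<n$, there is no nonzero $K_\infty$-equivariant polynomial map $V_{v_0}^r\to W$.*

*For $r=n$, every such map is a sum of products $c(x)P(x_+)\Delta(x_-)$. Here $c$ is a polynomial in the Gram matrices of $x_+$ and $x_-$, the map $P$ lies in $\mathcal P$, and $\Delta$ is $1$ or a $q\times q$ minor of $x_-$. The space $\mathcal P$ consists of pluriharmonic maps, and is irreducible under $\mathrm{GL}_n$ with highest weight $\mu$.*

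*Proof.* The partition $\mu$ has exactly $n$ parts, so 4.2(b) gives the first assertion. It also shows that the equivariant maps $V_+^n\to W$ of degree $|\mu|$ are pluriharmonic and form one copy of $S_\mu$.

The space $\mathcal P$ is a $\mathrm{GL}_n$-submodule of this copy. It is nonzero, as one sees by evaluating at $u$, so it is the whole copy. Finally, Gram entries and $q\times q$ minors generate the invariants of $\mathrm{SO}(q)$, and a product of two minors is a polynomial in the Gram entries. ∎

Let $\varphi_0(x)=e^{-\pi|x|^2}$ on $V_{v_0}^n$. Let $\mathbf S$ be the space of functions $Q\varphi_0$, with $Q:V_{v_0}^n\to W$ polynomial and $K_\infty$-equivariant. It is a $(\mathfrak g',K')$-module for $\mathrm{Mp}_{2n}(\mathbb R)$. Let $\mathfrak p'^-\subset\mathfrak g'$ be the antiholomorphic tangent space, and put $\Lambda_i=\lambda_i+\frac m2-i$ for $1\le i\le n$.

**4.4. Proposition.** *Let $\Theta$ be a nonzero homomorphism from $\mathbf S$ to a unitary $(\mathfrak g',K')$-module. Suppose the Casimir operator acts on its image by $\sum\Lambda_i^2$. Then $\Theta(\mathcal P\varphi_0)$ is nonzero, has $K'$-type $\lambda+\frac m2$, and is killed by $\mathfrak p'^-$.*

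*Proof.* We first show that the functions $P\Delta\varphi_0$ generate $\mathbf S$. Let $\gamma^\pm_{ij}$ be the Gram entries of $x_\pm$ for the norm $|\cdot|$. The algebra $\mathfrak g'$ contains multiplication by $\gamma^+_{ij}-\gamma^-_{ij}$. Up to an additive constant, it also contains the vector field $x_i\cdot\partial/\partial x_j$. This field sends $Q\varphi_0$ to
$$\big(-2\pi(\gamma^+_{ij}+\gamma^-_{ij})Q+Q'\big)\varphi_0,\qquad \deg Q'\le\deg Q .$$
Lemma 4.3 and induction on the degree prove the assertion.

Let $\Phi$ be a vector in the image of $\Theta$ whose $K'$-type has highest weight $\kappa$. Write the Casimir operator with the elements of $\mathfrak p'^-$ on the right, and use unitarity. We get
$$\sum_X\|X\Phi\|^2=\Big(\sum_i(\kappa_i-i)^2-\sum_i\Lambda_i^2\Big)\|\Phi\|^2,\tag{4.1}$$
where $X$ runs over a suitably normalised basis of $\mathfrak p'^-$.

Both $P$ and $\Delta$ are pluriharmonic. So $\mathcal P\varphi_0$ has $K'$-type $\mu+\frac{p-q}2=\lambda+\frac m2$, and multiplication by the minors tensors this type with $(\wedge^q\mathbb C^n)^*$ [KV].

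If $\Delta$ is a minor, the types that occur therefore have $\kappa_i-i=\Lambda_i-1$ for $q$ indices, and $\kappa_i-i=\Lambda_i$ for the others. Since $\Lambda_i\ge\frac m2-n\ge1$, the bracket in (4.1) is negative. Hence $\Theta(P\Delta\varphi_0)=0$.

It follows that $\Theta(\mathcal P\varphi_0)\neq0$. On this space the bracket is zero, so $\mathfrak p'^-$ kills it. ∎

# Part 3. Geometry of arithmetic manifolds

## 5. Special cycles

**5.1. Notations.** By 4.2(a), a nonzero element of $H^{n\times q}_{\rm cusp}(Y,E)$ is a function $\omega:\Gamma\backslash G_0\to W$ with $\omega(gk)=k^{-1}\omega(g)$ for $k\in K_\infty$. Its coordinates are cusp forms generating a copy of $A$.

For a frame $x$, let $G_x$ be its stabiliser in $G$, and let $H_x\cong\mathrm{SO}_0(p-n,q)$ be its stabiliser in $G_0$. Choose $g\in G_0$ with $y=g^{-1}x\in V_+^n$. Then $D_x$ is the image of $H_xg$ in $D$.

Translation by $(hg)^{-1}$, for $h\in H_x$, carries the coefficient $x_I$ to $y_I$. It carries the normal volume element of $D_x$ to a fixed nonzero multiple of $\Omega(y)$. So the period of $*\omega$ over $c(x)\otimes x_I$ is a nonzero multiple of
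$$\int_{\Gamma_x\backslash H_x}\langle P_I(g^{-1}x),\omega(hg)\rangle\,dh .\tag{5.1}$$
The integral converges, because cusp forms are bounded and $\Gamma_x$ is a lattice in $H_x$.

**5.2. Adelic forms.** Let $G_c$ be the product of the groups $\mathrm{SO}(V_v)$ over the real places $v\ne v_0$. A *$W$-form* is a $W$-valued cusp form $f$ on $G(\mathbb A)$ which is invariant under $G_c$ and satisfies $f(gk)=k^{-1}f(g)$ for $k\in K_\infty$.

Let $x$ be a frame, let $P\in\mathcal P$, and let $g\in G(\mathbb A)$ satisfy $g_{v_0}^{-1}x\in V_+^n$. The function
$$h\mapsto\langle P(g_{v_0}^{-1}x),f(hg)\rangle$$
on $H_x$ is invariant under a lattice. We say that $f$ *has no periods* if all these functions have mean zero. This property is unchanged when $f$ is multiplied by a quadratic automorphic character of $G(\mathbb A)$, because $H_x$ is connected.

**5.3. Lemma.** *Suppose a nonzero $\omega\in H^{n\times q}_{\rm cusp}(Y,E)$ is orthogonal to the projections of all special cycles. Then there is a cuspidal representation $\pi$ of $G(\mathbb A)$, trivial on $G_c$ and $A$-isotypic at $v_0$, such that every $W$-form with coordinates in $\pi$ has no periods.*

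*Proof.* Choose a compact open subgroup $L\subset G(\mathbb A_f)$ with $L\cap\mathrm{SO}(V)(\mathbb A_f)\subset K$. Define
$$f(\gamma g_0k)=\omega(g_0)\qquad(\gamma\in G(F),\ g_0\in G_0,\ k\in G_cL),$$
and put $f=0$ elsewhere. This is a nonzero $W$-form. Each of its means is either trivially zero or a combination of the integrals (5.1) for a frame $\gamma^{-1}x$. So $f$ has no periods.

For $t\in\mathrm O(p)\times\mathrm O(q)\times G(\mathbb A^{v_0})$, put $f^t(g)=t_{v_0}f(gt)$. By the equivariance of $\mathcal P$ up to sign, $f^t$ has no periods. By 4.2(a), its coordinates generate a copy of $A$.

The sum $\Sigma$ of these copies is the automorphic module generated by the coordinates of $f$. Since $W$ occurs once in $A$, every $W$-form with coordinates in $\Sigma$ is a linear combination of the $f^t$. Take for $\pi$ any irreducible summand of $\Sigma$. ∎

## 6. Main theorem

We now prove Theorem 1.4. Suppose it fails, and let $\pi$ be given by Lemma 5.3.

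**6.1. A nonzero cuspidal lift.** Restrict the forms in $\pi$ to $\mathrm{SO}(V)(\mathbb A)$, and take an irreducible constituent. It has the same partial $L$-functions as $\pi$. It satisfies 3.1(i) and (ii) by 4.2(a). By Theorem 3.2 and 2.5(a), after twisting $\pi$ by a quadratic character we have $\theta_r(\pi)\ne0$ for some $r\le n$. Take $r$ minimal.

By density, the lift is nonzero on a factorisable Schwartz function whose real components are polynomials times Gaussians. The $W$-isotypic part of $\pi$ generates $\pi$ under $U(\mathfrak g)$, and derivatives can be moved onto the Schwartz function. So we may take the cusp form in that isotypic part.

By Schur orthogonality, there are then a $W$-form $f$ with coordinates in $\pi$, a function $\phi^0\in\mathcal S(V(\mathbb A^{v_0})^r)$, and a $K_\infty$-equivariant map $\phi=Q\varphi_0:V_{v_0}^r\to W$, with $Q$ polynomial, such that
$$\Theta(\phi)(g')=\int_{[G]}\sum_{x\in V(F)^r}\big\langle\big(g'(\phi\otimes\phi^0)\big)(g^{-1}x),f(g)\big\rangle\,dg$$
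is not identically zero. Lemma 4.3 forces $r=n$. By 2.5(b), $\Theta$ maps $\mathbf S$ to cusp forms. By 2.5(c), Proposition 4.4 applies to $\Theta$.

**6.2. Its Fourier coefficients.** The functions $\Theta(P\varphi_0)$, for $P\in\mathcal P$, are therefore the coordinates of a nonzero cusp form which is holomorphic of weight $\lambda+\frac m2$ at $v_0$.

Choose $\beta\in\mathrm{Sym}_n(F)$ for which its Fourier coefficient is nonzero. After translating $\phi^0$, we may assume that this coefficient is nonzero on $\mathrm{Mp}_{2n}(F_{v_0})$. By holomorphy, it corresponds to a constant vector times $e^{2\pi i\operatorname{tr}\beta Z}$ on the Siegel half-space. It is bounded on the group and its weights are positive, so $\beta$ is positive definite at $v_0$.

Now evaluate at $\mathrm{diag}(t,t^{-1})\in\mathrm{Mp}_{2n}(F_{v_0})$, where $t>0$ is a scalar. For a suitable $P\in\mathcal P$, the $\beta$-th coefficient of $\Theta(P\varphi_0)$ at this element is
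$$c\;t^{\ell+mn/2}\,e^{-2\pi t^2\operatorname{tr}\beta},\qquad c\ne0.\tag{6.1}$$

We compute the same coefficient by unfolding. The solutions of $(x,x)=2\beta$ in $V(F)^n$ form a nonempty set, and they are frames. By Witt's theorem they form a single $G(F)$-orbit. Fix one solution $x$, and put
$$X=\{y\in V_{v_0}^n:(y,y)=2\beta\}.$$
For $y=g^{-1}x\in X$, with $g\in G(F_{v_0})$, define
$$f_x(y)=\int_{G_x(\mathbb A^{v_0})\backslash G(\mathbb A^{v_0})}\overline{\phi^0(g_1^{-1}x)}\int_{[G_x]}f(hgg_1)\,dh\,dg_1 .$$
The outer integrand has compact support, $[G_x]$ has finite volume, and $f$ is bounded. So $f_x$ is bounded and continuous. The coefficient equals
$$t^{mn/2}\int_X\langle P(ty_+),f_x(y)\rangle\,e^{-\pi t^2|y|^2}\,dy .\tag{6.2}$$

The map $P$ is homogeneous of degree $\ell+nq$, and $|y|^2=2\operatorname{tr}\beta+2|y_-|^2$ on $X$. Comparing (6.1) with (6.2), we obtain, for every $t>0$,
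$$c=t^{nq}\int_X\langle P(y_+),f_x(y)\rangle\,e^{-2\pi t^2|y_-|^2}\,dy .\tag{6.3}$$

**6.3. The limit.** For $y\in X$, put $B=2\beta-(y_-,y_-)$, which is positive definite. Then $y_+=zB^{1/2}$, where $z$ lies in the compact manifold of orthonormal $n$-tuples in $V_+$. In the coordinates $(z,y_-)$, the invariant measure is $(\det B)^{(p-n-1)/2}dz\,dy_-$, up to a constant. Integrating over $z$ turns (6.3) into
$$c=t^{nq}\int_{V_-^n}w(y_-)\,e^{-2\pi t^2|y_-|^2}\,dy_- ,$$
with $w$ continuous and of polynomial growth. Since $\dim V_-^n=nq$, letting $t\to\infty$ gives $c=2^{-nq/2}\,w(0)$.

Now let $y=g^{-1}x$ have $y_-=0$, and consider
$$\int_{[G_x]}\langle P(y),f(hgg_1)\rangle\,dh .$$
The integrand is invariant under a compact subgroup of $G_x(\mathbb A^{v_0})$, modulo which $[G_x]$ is a finite union of $H_x$-orbits. The integral over each orbit vanishes, because $f$ has no periods.

Hence $\langle P(y),f_x(y)\rangle=0$ whenever $y_-=0$, and so $w(0)=0$. This contradicts $c\ne0$, and Theorem 1.4 is proved. ∎

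# Part 4. Applications

## 7. Hyperbolic manifolds and Shimura varieties

**7.1. Notations.** We assume that $Y$ is a compact manifold and that $\lambda=0$. The following deductions are those of [BMM].

**7.2. Hyperbolic manifolds.** Let $q=1$ and $n<p/3$. Then $W=\wedge^n\mathfrak p$, so $H^{n\times1}_{\rm cusp}(Y,\mathbb C)=H^n(Y,\mathbb C)$. The special cycles are totally geodesic and their classes are rational. By Theorem 1.4 they span $H^n(Y,\mathbb Q)$.

**7.3. Shimura varieties associated to $\mathrm O(p,2)$.** Let $q=2$ and $n<(p+1)/3$. By the classification in [VZ], $H^{n\times2}_{\rm cusp}(Y,\mathbb C)$ is the primitive part of $H^{n,n}(Y)$. Theorem 1.4, the Lefschetz decomposition and induction on $n$ show that $H^{n,n}(Y)$ is spanned by products of special cycles with powers of the Lefschetz class. These classes are algebraic, which gives the Hodge conjecture in codimension $n$.
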